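\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UT}{\mathsf{UT}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\seg}{\operatorname{seg}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mG}{\mathcal{G}}

\title{On the Membership Problem for Unitriangular Matrices\\ of Dimension Five}
\author{Claude}
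\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Membership Problem is undecidable for finitely generated sub-semigroups of $\UT(5,\Z)$, the group of $5\times5$ unitriangular integer matrices. The same proof applies to the Knapsack Problem. We also show that the Identity Problem, which is decidable for triangular matrices over number fields, is undecidable for $4\times4$ triangular matrices over $\Q(s,t)$.
\end{abstract}

\section{Introduction}

Let $A_1,\dots,A_k$ be square matrices. The \emph{Membership Problem} asks whether a further matrix $A$ is a product of the $A_i$, and the \emph{Identity Problem} is its special case $A=I$. A long line of research tries to locate, for natural classes of matrices, the dimension in which these problems cease to be decidable.

For integer matrices, undecidability goes back to Markov~\cite{markov}. With target zero it occurs in dimension three~\cite{paterson}, and by a recent result already in dimension two~\cite{quartz}. In $\SL(4,\Z)$, neither the Membership Problem~\cite{mikhailova} nor the Identity Problem~\cite{bell} is decidable, whereas both are decidable in $\GL(2,\Z)$~\cite{choffrut}.

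The groups $\UT(n,\Z)$ of unitriangular integer matrices are much tamer. Membership in their subgroups is decidable~\cite{kopytov}, and their Identity Problem is now well understood. It was solved for $n=3$ by Ko, Niskanen and Potapov~\cite{ko}, for $n=4$ by Dong~\cite{dong4}, and for all $n$ by Shafrir~\cite{shafrirsat} and by Bodart, Ciobanu and Metcalfe~\cite{bcm}. Bodart and Dong then extended decidability to all virtually solvable matrix groups over the algebraic numbers~\cite{bodartdong}.

Far less is known about the Membership Problem. It is decidable in $\UT(3,\Z)$~\cite{colcombet} and in some other small nilpotent groups~\cite{bodart}. For sufficiently large $n$, both the Knapsack Problem~\cite{konig} and the Membership Problem~\cite{romankov} are undecidable in $\UT(n,\Z)$. These reductions start from Hilbert's tenth problem and spend new matrix entries on each arithmetic operation, so the resulting dimension is large. Ko et al.\ asked for the least $n$ for which the Membership Problem in $\UT(n,\Z)$ is undecidable, and the question is repeated in~\cite{dong4}. Our main result shows that it is at most five.

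\begin{theorem}\label{thm:main}
The Membership Problem in $\UT(5,\Z)$ is undecidable.
\end{theorem}

The proof takes place in a class-two subgroup of $\UT(5,\Z)$ with four central entries, which we read as signed areas. One entry carries a positive quadratic form, and its vanishing forces every solution to use the generators in a prescribed order. The other three force the equality case of the Cauchy--Schwarz inequality, which yields arbitrarily many multiplications by a single unknown $u$. A whole Diophantine system is then written in base $u$.

Three ingredients have precedents. The area interpretation is standard for Heisenberg groups (see~\cite{bodart}). The connection between submonoids of nilpotent groups and products of conjugate monoids is due to Bodart~\cite{bodart} and Shafrir~\cite{shafrirbg}. Packing equations into the digits of a large base is classical~\cite{matiyasevich}.

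Our second result marks a limit of the positive results on the Identity Problem. Let $\T(n,K)$ be the group of invertible upper triangular $n\times n$ matrices over a field $K$. The algorithms of~\cite{kopytov,bodartdong} cover this group when $K$ is a number field. We show that they cannot be extended to transcendental entries.

\begin{theorem}\label{thm:tri}
The Identity Problem and the Group Membership Problem are undecidable in $\T(4,\Q(s,t))$ and in $\T(5,\Q(t))$.
\end{theorem}

\section{Preliminaries}

\begin{defn}
Let $G$ be a matrix group. The input of the following problems is a finite set $\mG=\{A_1,\dots,A_k\}\subset G$ and a target $A\in G$.
\begin{enumerate}[(i)]
\item The \emph{Membership Problem} asks whether $A$ lies in the semigroup $\langle\mG\rangle$ generated by $\mG$. The \emph{Identity Problem} is the case $A=I$.
\item The \emph{Group Membership Problem} asks whether $A$ lies in the group generated by $\mG$.
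\item The \emph{Knapsack Problem} asks whether $A=A_1^{x_1}\cdots A_k^{x_k}$ for some $x_1,\dots,x_k\in\N$.
\end{enumerate}
\end{defn}

Conjugation by $\operatorname{diag}(D^4,D^3,D^2,D,1)$, for a suitable integer $D$, moves any finite subset of $\UT(5,\Q)$ into $\UT(5,\Z)$. We therefore work over $\Q$. For column vectors $q,m\in\Q^2$ and a $2\times2$ matrix $Z$, put
\[
N(q,m,Z)=\begin{pmatrix}
1&0&q_1&Z_{12}&Z_{11}\\
0&1&q_2&Z_{22}&Z_{21}\\
0&0&1&m_2&m_1\\
0&0&0&1&0\\
0&0&0&0&1
\end{pmatrix}.
\]
These matrices form a group $\mN$, with
\[
N(q,m,Z)\,N(q',m',Z')=N(q+q',\,m+m',\,Z+Z'+qm'^{\top}).
\]
Write $\seg(v,\mu,Y)=N(v,\mu,Y+\frac12v\mu^\top)$. A string of such elements traces a polygonal path $(q,m)$ in $\R^2\times\R^2$, starting at the origin, with steps $(v,\mu)$. Its product is
\begin{equation}\label{eq:path}
N\Big(\sum v,\ \sum\mu,\ \int q\,dm^\top+\sum Y\Big).
\end{equation}

Let $h(\alpha,\beta)$ be the identity matrix with $\alpha$ in position $(1,2)$ and $\beta$ in position $(4,5)$. We call these matrices \emph{shears}. They commute with one another. With $U_\alpha=\left(\begin{smallmatrix}1&\alpha\\0&1\end{smallmatrix}\right)$ we have
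\begin{equation}\label{eq:shear}
h(\alpha,\beta)\,\seg(v,\mu,Y)\,h(\alpha,\beta)^{-1}=\seg\big(U_\alpha v,\ U_{-\beta}\mu,\ U_\alpha YU_{-\beta}^\top\big).
\end{equation}

We write $\Sym_2$ for the three-dimensional space of symmetric $2\times2$ matrices, and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Note that $\tr(JK)=0$ for $K\in\Sym_2$. The \emph{slope} of a vector $v$ is $v_2/v_1$. Whenever a parameter is chosen sufficiently large or small, it is subject to finitely many computable bounds, so the choice is effective.

\section{Membership Problem in $\UT(5,\Z)$}

\subsection{Overview of the reduction}

We pass through systems of three quadratic equations in which each variable interacts only with its neighbours.

\begin{defn}
A \emph{chain system} in $2k$ variables is a polynomial map
\[
f(T)=\sum_{i=1}^{2k}D_iT_i^2+\sum_{i=1}^{2k-1}\lambda_iP_iT_iT_{i+1}+\sum_{i=1}^{2k}L_iT_i+L_0,
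\]
where $D_i,L_i$ and $P_0,\dots,P_{2k}$ lie in $\Sym_2(\Q)$, $\lambda_i\in\Q$ and $\lambda_k=0$. We require that every $P_i$ has off-diagonal entries $1$, and that $(P_i)_{11}-(P_i)_{22}$ increases strictly with $i$.

A vector $T\in\N^{2k}$ is \emph{$C$-unimodal} if $T_k=T_{k+1}$, $T_i\le CT_{i+1}$ for $i<k$, and $T_{i+1}\le CT_i$ for $i>k$.
\end{defn}

\begin{proposition}\label{prop:dio}
From a Diophantine equation one can compute integers $k$ and $C_0$ with the following property. For any given $C\ge C_0$, one can compute a chain system $f$ in $2k$ variables such that:
\begin{enumerate}[(i)]
\item if the equation has an integer solution, then $f$ has a $C_0$-unimodal zero;
\item if $f$ has a $C$-unimodal zero, then the equation has an integer solution.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:geo}
From $k$ and $C_0$ one can compute $C\ge C_0$ with the following property. From any chain system $f$ in $2k$ variables one can compute an instance of the Membership Problem in $\UT(5,\Z)$ such that:
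\begin{enumerate}[(i)]
\item if $f$ has a $C_0$-unimodal zero, then the instance is positive;
\item if the instance is positive, then $f$ has a $C$-unimodal zero.
\end{enumerate}
\end{proposition}

Together the two propositions reduce Hilbert's tenth problem, which is undecidable~\cite{matiyasevich}, to the Membership Problem in $\UT(5,\Z)$. This proves Theorem~\ref{thm:main}. The proof of Proposition~\ref{prop:dio} is a computation with power series and is given in Appendix~\ref{app:dio}. The rest of this section proves Proposition~\ref{prop:geo}.

The shears let us divide a string into a prescribed number of phases. The next lemma is proved in Appendix~\ref{app:phases}.

\begin{lemma}\label{lem:phases}
Let $n\ge2$ and $e_1,\dots,e_n\in\mN$. Let $h_i=h(\alpha_i,\beta_i)$ be rational shears with $\beta_1<\dots<\beta_n$. Put
\[
e_{ij}=h_ih_j^{-1}\,e_j\,h_jh_i^{-1},
\]
and let $\mM_i$ be the monoid generated by $e_{i1},\dots,e_{in}$. Given a rational matrix $Z_0$, one can compute an instance of the Membership Problem in $\UT(5,\Z)$ that is positive if and only if $N(0,0,Z_0)\in\mM_1\mM_2\cdots\mM_n$.
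\end{lemma}

Our intention is that phase $i$ uses only $e_{ii}=e_i$. The path $q$ then draws a polygon with prescribed edge directions, and the variables $T_i$ appear as sizes of parts of this polygon. The difficulty is that nothing in Lemma~\ref{lem:phases} forbids the other generators. We first construct the polygon, then the generators, and finally show that the single equation $\tr Z=0$ excludes every unintended string.

\subsection{Staircases}

A \emph{staircase} is a sequence of ten points $g_0,\dots,g_9\in\Q^2$. We attach to it the numbers and matrices
\[
A_j=\sum_{l=1}^{j}\det(g_{l-1},g_l),\qquad X_j=(Jg_j)(Jg_j)^\top\qquad(1\le j\le9).
\]
The quadratic form $q^\top X_jq=\det(g_j,q)^2$ is non-negative and vanishes exactly on the line through $g_j$.

\begin{lemma}\label{lem:stairs}
For every $k$ one can compute staircases $(g^i_0,\dots,g^i_9)$, $1\le i\le k$, and a non-empty open convex cone $\mO$ of positive definite matrices, such that:
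\begin{enumerate}[(i)]
\item $g^{i+1}_0$ is a positive multiple of $g^i_9$. In each staircase, consecutive points are linearly independent and $A_9=0$.
\item The vectors
\[
g^1_0,\ g^1_1-g^1_0,\ \dots,\ g^1_9-g^1_8,\ g^2_0,\ g^2_1-g^2_0,\ \dots,\ g^k_9-g^k_8
\]
have positive first coordinates. The absolute values of their slopes are at most $1$ and decrease strictly.
\item For each staircase, the linear map
\[
\R^9\to\Sym_2\times\Sym_2,\qquad w\mapsto\Big(\sum_jw_jX_j,\ \sum_jw_jA_jX_j\Big)
\]
is onto, and each pair $(\Delta,0)$ with $\Delta\in\mO$ has a preimage with positive entries.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $L$, start from the model
\[
(1,0),\ (1,1),\ (1,2),\ (1,3),\ (1,12),\ (4,12),\ (6,12),\ (12,12),\ (L,12),\ (L,24-24/L).
\]
Its edges point up or to the right. It has $(A_1,A_2,A_3)=(1,2,3)$, $(A_5,A_6,A_7)=(-24,-48,-120)$ and $A_9=0$. The pairs $(g_1,g_7)$, $(g_2,g_6)$ and $(g_3,g_5)$ lie on three distinct lines through the origin. The three corresponding quadratic forms are a basis of $\Sym_2$, and within each pair the numbers $A_j$ have opposite signs.

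Hence the map in (iii), restricted to the indices $1,2,3,5,6,7$, is invertible, and $(X_1+X_2+X_3,0)$ has a positive preimage under it. These properties survive linear changes of coordinates. They also persist for all $\Delta$ in a small cone and all small displacements of $g_0,\dots,g_7$, where ``small'' does not depend on $L$. Giving the remaining three indices sufficiently small positive weights yields (iii).

We now construct the staircases in turn, starting with $s_1=1$. Given $s_i$, apply $(x,y)\mapsto(x+y,\,s_i(y-x))$ to the model. Then $g_0$ has slope $-s_i$, the edges have slopes $\pm s_i$, and $g_9$ has slope $-s_i(1-c_L)$ with $0<c_L\le48/L$. For small $\tau>0$, change the slope of the $j$-th edge to $\pm(s_i-j\tau)$, keeping its first coordinate. Then adjust the length of the last edge to restore $A_9=0$, which is a linear condition. Let $-s_{i+1}$ be the slope of the new $g_9$. For small $\tau$ we have $s_i(1-50/L)<s_{i+1}<s_i-9\tau$, so (i) and (ii) hold. If $L$ is large compared with $k$, all $s_i$ are close to $1$, and one cone $\mO$ serves for all staircases.
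\end{proof}

\subsection{The intended loop}\label{sub:loop}

Let $\rho$ and $\sigma$ be large integers, and let $T\in\N^{2k}$ satisfy $T_k=T_{k+1}$. For $1\le i\le k$, the variables $T_i$ and $T_{2k+1-i}$ each receive a copy of the $i$-th staircase, enlarged by $\sigma\rho^i$ times the value of the variable. The \emph{intended loop} leaves the origin and climbs the staircases of $T_1,\dots,T_k$, each from $g_1$ to $g_9$. It then descends the staircases of $T_{k+1},\dots,T_{2k}$, each from $g_9$ to $g_1$, and returns to the origin.

The gaps are bridged by \emph{links}, numbered $0,\dots,2k$, where link $i$ follows the staircase of $T_i$. Link $k$ is empty. Read in the direction away from the origin, every other link runs from a point $Ta$ to a point $T'a'$. Here $T,T'$ are the adjacent variables, $a'=\sigma\rho^ig^i_1$, and $a=\sigma\rho^{i-1}g^{i-1}_9$ (with $a=0$ if $i=1$). The link consists of an edge in a direction $d$, followed by an edge in the direction $d'=g^i_1-g^i_0$. We call the link \emph{straight} if $d=g^i_0$. Links $0$ and $2k$ are straight, and the others will be tilted slightly.

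Write $a=a_1d+a_2d'$ and $a'=a'_1d+a'_2d'$. The two edges are
\begin{equation}\label{eq:linkedges}
(T'a'_1-Ta_1)\,d\qquad\text{and}\qquad(T'a'_2-Ta_2)\,d'.
\end{equation}
The sum of $\det(\text{start},\text{end})$ over these edges is
\begin{equation}\label{eq:linkarea}
\det(d,d')\,\big(a_1a_2T^2-2a_2a'_1TT'+a'_1a'_2T'^2\big).
\end{equation}
For a straight link with $i>1$ we have $a_2=0$, $a_1>0$ and $a'_1=a'_2=\sigma\rho^i$. We can therefore choose $\rho$ and $C$, depending only on $k$ and $C_0$, so that the following hold for all nearly straight links and all $T,T'\ge0$:
\begin{itemize}
\item if $T\le C_0T'$, then both coefficients in \eqref{eq:linkedges} are non-negative;
\item if the first coefficient is non-negative, then $T\le CT'$.
\end{itemize}
This is the constant $C$ of Proposition~\ref{prop:geo}.

The coefficient of $TT'$ in \eqref{eq:linkarea} equals $-2\det(d,a)\det(a',d')/\det(d,d')$. For $a\neq0$, this is $\sigma^2$ times a non-constant fractional linear function of the slope of $d$, which vanishes when the link is straight. We choose $d$ so that, in the orientation of the loop, link $i$ has coefficient $\lambda_i$. This choice is rational, and all links tend to straight ones as $\sigma\to\infty$.

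The loop has $n=20k$ edges. Their directions do not depend on $T$, and we write them as
\[
v_j=(1,\theta_j)\quad(j\le n/2),\qquad v_j=-(1,\theta_j)\quad(j>n/2).
\]
By Lemma~\ref{lem:stairs}(ii), for large $\sigma$ we have $|\theta_j|\le1$, and $|\theta_j|$ decreases strictly along the first half of the loop and increases strictly along the second.

\subsection{The generators}\label{sub:gens}

The remaining parameters are chosen in the order $\delta,\eta,\varepsilon,\Phi,\sigma$.

\paragraph{The shears.} Consider the directions for straight links, and let $n_j$ be $v_j$ with its coordinates exchanged. The unit vectors $n_j/|n_j|$ are distinct. Their second coordinates increase strictly in the order
\begin{equation}\label{eq:order}
j=n/2+1,\ \dots,\ n,\ 1,\ \dots,\ n/2.
\end{equation}
Choose rational vectors $o_j$ close to these unit vectors, and a rational $\delta>0$, so that this monotonicity is preserved and
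\begin{equation}\label{eq:convex}
(o_j-o_i)\cdot n_j>2\delta\qquad(i\ne j).
\end{equation}
The inequality remains true after tilting the links, once $\sigma$ is large. For a small rational $\eta>0$, put
\[
h_j=h\big(o_{j,1},\ o_{j,2}/\eta\big),\qquad K_*=\begin{pmatrix}1&\eta\\ \eta&0\end{pmatrix}.
\]

\paragraph{A symmetric matrix for each edge.} Let $\varepsilon>0$ be small compared with $\eta$. Choose an invertible linear map $\Phi$ of $\Sym_2(\Q)$ such that
\[
\Phi(P_0)=K_*,\qquad\Phi(P_{i-1})-\Phi(P_i)\in\mO\quad(1\le i\le2k),\qquad\tr\big(\Phi(P_0)-\Phi(P_{2k})\big)\le\varepsilon.
\]
Such a map exists. Indeed, the differences $P_{i-1}-P_i$ are finitely many vectors in an open half of the plane of diagonal matrices, and $P_0$ is outside this plane. A linear injection of the plane can send all these vectors to short vectors of the open cone $\mO$, and its image can be chosen to avoid $K_*$.

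We assign a matrix $K_j\in\Sym_2(\Q)$ to the $j$-th edge of the loop. On link $i$ it is $\Phi(P_i)$. When the loop passes the vertex $g_l$ of a staircase, the matrix drops by $w_lX_l$ for a weight $w_l>0$. The common vertex of the two top staircases carries one drop from each.

\begin{lemma}\label{lem:area}
For large $\sigma$, the weights can be chosen so that the vertices $q_0,\dots,q_n$ of the intended loop satisfy, identically in $T$,
\[
\sum_{j=1}^n\det(q_{j-1},q_j)\,K_j=\Phi\Big(\sum_iD_iT_i^2+\sum_i\lambda_iP_iT_iT_{i+1}\Big).
\]
\end{lemma}

\begin{proof}
The mixed terms come only from the links, and they are correct by construction. Fix a variable $T_i$, whose staircase is enlarged by $\sigma'T_i$, where $\sigma'$ is $\sigma$ times a power of $\rho$. Let $\sigma'^2\tilde A$ be the coefficient of $T_i^2$ in $\sum_j\det(q_{j-1},q_j)$. Let $\sigma'^2\tilde A_l$ be the corresponding coefficient for the edges that precede the vertex $g_l$ of this staircase. The nine weights of the staircase must satisfy
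\[
\sum_lw_lX_l=\Phi(P_{i-1})-\Phi(P_i),\qquad
\sum_lw_l\tilde A_lX_l=\sigma'^{-2}\Phi(D_i)-\tilde A\,\Phi(P_i).
\]
For straight links, $\tilde A=A_9=0$ and $\tilde A_l=A_l$. This also holds in the descending half, where $\tilde A_l=-(A_9-A_l)$. As $\sigma\to\infty$, the system therefore tends to one of the systems in Lemma~\ref{lem:stairs}(iii). That system is surjective and has a positive solution, so every nearby rational system has a positive rational solution.
\end{proof}

All differences $K_j-K_{j+1}$ are positive semidefinite, and their sum has trace at most $\varepsilon$. In particular, every $K_j$ is within $\varepsilon$ of $K_*$.

\paragraph{The elements $e_j$.} Define
\[
e_j=\seg(s_jv_j,\ s_jK_jv_j,\ Y_j),
\]
with a \emph{size} $s_j>0$ chosen as follows. For an edge of a staircase, $s_jv_j$ is this edge when the variable equals $1$. For an edge of a link, $s_j$ is a rational number such that the edge is an integer multiple of $s_jv_j$ for every integer vector $T$. For one edge in the staircase of each $T_i$ we set $Y_j=\frac12J\Phi(L_i)$, and for all other edges $Y_j=0$. Finally, let
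\[
Z_0=-\tfrac12J\Phi(L_0).
\]

Define $e_{ij}$ and $\mM_i$ as in Lemma~\ref{lem:phases}, and apply that lemma with the indices in the order \eqref{eq:order}. If a product $xy$ is central in $\mN$, then $yx=xy$. The resulting instance is therefore positive if and only if
\begin{equation}\label{eq:goal}
N(0,0,Z_0)\in\mM_1\mM_2\cdots\mM_n.
\end{equation}

\begin{lemma}\label{lem:honest}
If the path $q$ of the string $e_1^{x_1}\cdots e_n^{x_n}$ is the intended loop for $T$, then its product is $N\big(0,0,Z_0+\frac12J\Phi(f(T))\big)$.
\end{lemma}

\begin{proof}
On the intended loop, $q_0=q_n=0$ and $(K_j-K_{j+1})q_j=0$ for $0<j<n$. Summation by parts gives $\sum_jK_j(q_j-q_{j-1})=0$, so the path $m$ is closed too. Along the $j$-th edge,
\[
\int q\,dm^\top=\tfrac12\big(q_jq_j^\top-q_{j-1}q_{j-1}^\top\big)K_j+\tfrac12\det(q_{j-1},q_j)\,JK_j.
\]
The first terms sum to zero, again by parts. The generator carrying $\frac12J\Phi(L_i)$ is used $T_i$ times. The claim now follows from \eqref{eq:path} and Lemma~\ref{lem:area}.
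\end{proof}

If $T$ is a $C_0$-unimodal zero of $f$, then each edge of the intended loop is a non-negative integer multiple of its $s_jv_j$. Lemma~\ref{lem:honest} then gives \eqref{eq:goal}. This proves Proposition~\ref{prop:geo}(i).

\subsection{Every solution follows the intended loop}

We first compare $e_{ij}$ with the matrix $K_i$ of its phase.

\begin{lemma}\label{lem:stray}
There is an absolute constant $c$ such that the following holds when $\eta$ and $\varepsilon/\eta$ are small compared with $\delta$. For $i\ne j$, write the step of $e_{ij}$ as $s_j(v_{ij},\ K_iv_{ij}+p_{ij})$. Then $|v_{ij}|,|p_{ij}|\le c$, and
\[
p_{ij}\cdot(1,\theta)\ge\delta\qquad\text{for all }|\theta|\le1.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:shear}, the step divided by $s_j$ is $\big(v_j+(x,0),\ K_jv_j+(x',0)\big)$, where
\[
x=(o_{i,1}-o_{j,1})\,v_{j,2},\qquad x'=(o_{j,2}-o_{i,2})\,(K_jv_j)_2/\eta.
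\]
We have $(K_jv_j)_2/\eta=v_{j,1}+O(\varepsilon/\eta)$. Hence $x$ and $x'$ are bounded, and $x'-x\ge2\delta-O(\varepsilon/\eta)$ by \eqref{eq:convex}. Since $K_i$ and $K_j$ are both $\operatorname{diag}(1,0)+O(\eta)$, we obtain $p_{ij}=(x'-x,0)+O(\eta)$.
\end{proof}

We also require $\varepsilon\le\delta^2/(4c^2+4)$.

\begin{proposition}\label{prop:rigid}
Let $\sigma$ be sufficiently large. Then every string witnessing \eqref{eq:goal} has the form $e_1^{x_1}\cdots e_n^{x_n}$, and its path $q$ is the intended loop for some $C$-unimodal $T$.
\end{proposition}

\begin{proof}
Let $(q,m)$ be the closed path of the string, and let $q_i$ be the value of $q$ at the end of phase $i$. Call an occurrence of $e_{ij}$ with $j\ne i$ \emph{stray}, and let $W$ be the sum of the sizes $s_j$ of all stray occurrences. In phase $i$, put $dp=dm-K_i\,dq$. This vanishes along $e_i$ and has increment $s_jp_{ij}$ along a stray $e_{ij}$. Set
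\[
\Xi=\sum_{i=1}^{n-1}q_i^\top(K_i-K_{i+1})\,q_i\ \ge\ 0.
\]
We make three estimates.

\emph{(a) $\Xi$ is large compared with $W^2$.} Since $q$ and $m$ are closed,
\[
0=\int dm=\sum_i(K_i-K_{i+1})\,q_i+\int dp.
\]
The first coordinate of $\int dp$ is at least $\delta W$, by Lemma~\ref{lem:stray}. By the Cauchy--Schwarz inequality, the first coordinate of the sum has absolute value at most $\sqrt{\varepsilon\Xi}$. Hence
\[
\Xi\ge\delta^2W^2/\varepsilon\ge4(c^2+1)W^2.
\]

\emph{(b) Stray steps gain little.} Let $\mathcal C$ be the cone of vectors $(x,y)$ with $|y|\le x$. The steps of $q$ that are not stray lie in $\mathcal C$ during the first $n/2$ phases and in $-\mathcal C$ during the others. In the first half we sum the steps from the beginning of the path, and in the second half we sum them backwards from its end. In both cases $q$ stays within distance $cW$ of $\mathcal C$. Every $p_{ij}$ has non-negative scalar product with $\mathcal C$, so
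\[
\int q\cdot dp\ \ge\ -c^2W^2.
\]

\emph{(c) The terms $Y$ contribute little.} Every $Y_j$ has trace zero. After a shear, its trace is bounded in absolute value by a constant $c'$ that does not depend on $\sigma$. Only staircase edges have $Y_j\neq0$, and their sizes are at least $c''\sigma$ for a constant $c''>0$. The number of their stray occurrences is an integer not exceeding $W/(c''\sigma)$, hence not exceeding the square of this quantity. For large $\sigma$ this gives $|\tr\sum Y|\le W^2$.

Now take traces in \eqref{eq:path}. Summation by parts gives $\int q\cdot dm=\frac12\Xi+\int q\cdot dp$. Therefore
\[
0=\tr Z_0=\tfrac12\Xi+\int q\cdot dp+\tr\sum Y\ \ge\ \tfrac12\Xi-(c^2+1)W^2\ \ge\ \tfrac14\Xi.
\]
Thus $\Xi=0$, and then $W=0$ by (a). So phase $i$ uses only $e_i$.

Since $\Xi=0$, each vertex of the path that corresponds to a point $g_l$ of a staircase lies on the line through $g_l$. Consecutive points of a staircase are linearly independent. Hence the eight edges of a staircase are all used the same number $T_i\in\N$ of times, and its vertices are those of the intended loop. The two top staircases share a vertex, so $T_k=T_{k+1}$. The edges of the links are then given by \eqref{eq:linkedges}. They have non-negative coefficients, so $T$ is $C$-unimodal.
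\end{proof}

By Lemma~\ref{lem:honest} and the invertibility of $\Phi$, the vector $T$ in Proposition~\ref{prop:rigid} is a zero of $f$. This completes the proof of Proposition~\ref{prop:geo}.

Proposition~\ref{prop:rigid} also shows that \eqref{eq:goal} is equivalent to the solvability of $e_1^{x_1}\cdots e_n^{x_n}=N(0,0,Z_0)$ in natural numbers. We obtain the following byproduct.

\begin{corollary}
The Knapsack Problem is undecidable in $\UT(5,\Z)$, and already in its class-two subgroup $\mN\cap\UT(5,\Z)$.
\end{corollary}

\section{Identity Problem for triangular matrices}

In this section we prove Theorem~\ref{thm:tri}. The source of undecidability is a graph of arithmetic progressions, in the tradition of Conway~\cite{conway}.

\begin{lemma}[{\cite[Proposition~3.3]{kazachkov}}]\label{lem:graph}
There are integers $N\ge1$ and $v$, and a finite set of triples $(a,b,j)\in\Z^2\times\{1,2,3\}$, with the following property. In the graph on $\Z$ with edges $\{a+Nk,\ b+jNk\}$, $k\in\Z$, it is undecidable whether a given integer $n$ is connected to $v$.
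\end{lemma}

The progressions constructed in~\cite{kazachkov} have pairs of differences $(M,pM)$, $(pM,M)$ and $(pM,pM)$, with $p\in\{2,3\}$. Splitting them into subprogressions gives the form above with $N=6M$.

Let $E\subset\Z[t^{\pm1}]$ be the additive group generated by all $t^{a+Nk}-t^{b+jNk}$. If $n$ is connected to $v$, then $t^n-t^v\in E$. Otherwise no positive multiple of $t^n-t^v$ lies in $E$, as one sees by summing the coefficients over the component of $v$.

For $x,y\in K^r$, $z\in K$ and $\lambda\in(K^*)^r$, put
\[
H(x,y,z)=\begin{pmatrix}1&x&z\\0&I_r&y^\top\\0&0&1\end{pmatrix},\qquad
D(\lambda)=\operatorname{diag}(1,\lambda_1^{-1},\dots,\lambda_r^{-1},1).
\]
Fix a finitely generated group $\Lambda\le(K^*)^r$ and a finite set $X\subset K^r$. Let $S\subset K$ be the additive group generated by the scalar products $\lambda\cdot x$, for $\lambda\in\Lambda$ and $x\in X$. Let $\mG$ consist of the $D(\lambda)$ for generators $\lambda$ of $\Lambda$, the $H(x,0,0)$ for $x\in X$, the matrix $H(0,(1,\dots,1),0)$, and the inverses of all these. Let $G=\langle\mG\rangle$.

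\begin{lemma}\label{lem:centre}
Let $z\in K$ and $\mG_z=\{gH(0,0,z)\mid g\in\mG\}$.
\begin{enumerate}[(i)]
\item $H(0,0,z)\in G$ if and only if $z\in S$.
\item If $z\in S$, then $I\in\langle\mG_z\rangle$. If $I\in\langle\mG_z\rangle$, then some positive multiple of $z$ lies in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by $D(\lambda)$ sends $H(x,y,z)$ to $H(\lambda x,\lambda^{-1}y,z)$, with coordinatewise products. Consider the matrices $H(x,y,z)D(\lambda)$ with $z\in S$, $\lambda\in\Lambda$, $x$ in the additive span of $\Lambda X$, and $y$ in the additive span of $\Lambda$. They form a group containing $\mG$. Conversely, $H(0,0,\lambda\cdot x)$ is the commutator of $H(\lambda x,0,0)$ and $H(0,(1,\dots,1),0)$. This proves (i).

The matrix $H(0,0,z)$ is central. So a product of $l$ elements of $\mG_z$ equals $I$ exactly when the corresponding string over $\mG$ has product $H(0,0,-lz)$. By (i), this forces $lz\in S$. Now suppose $z\in S$, and write $H(0,0,-z)$ as a product of commutators as above. Raising both entries of each commutator to the power $l$ gives a string of even length $O(l)$ with product $H(0,0,-l^2z)$. For large even $l$ we can pad it to length $l^2$ with pairs $gg^{-1}$. This proves (ii).
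\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
\emph{Dimension five.} Take $r=3$, and let $\Lambda$ be generated by $(t^N,t^{2N},t^{3N})$. For each triple $(a,b,j)$, put $t^a\epsilon_1-t^b\epsilon_j$ into $X$, where $\epsilon_1,\epsilon_2,\epsilon_3$ is the standard basis. Then $S=E$. Lemma~\ref{lem:centre} with $z=t^n-t^v$ reduces the problem of Lemma~\ref{lem:graph} to both problems in $\T(5,\Q(t))$.

\emph{Dimension four.} Take $r=2$, and put
\[
\beta=(1-s)t^{2N}+st^{3N},\qquad u_1=1+s(s-1),\qquad u_2=1+(\beta^{-1}-t^{-2N})(\beta^{-1}-t^{-3N}).
\]
Let $R_1=\Z[t^{\pm N},u_1^{\pm1},u_2^{\pm1}]$ and $R=R_1[t,s,\beta^{-1}]$. The elements $t,s,\beta^{-1}$ are integral over $R_1$, so $R$ is a finitely generated $R_1$-module. It contains $\beta$. Both $u_1$ and $u_2$ specialise to $1$ at $s=0$ and at $s=1$. Hence
\[
\psi\colon R\to\Z[t^{\pm1}],\qquad\psi(f)=f|_{s=0}+f|_{s=1},
\]
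is a homomorphism of $R_1$-modules. Its kernel is finitely generated, because $R_1$ is Noetherian.

Let $\Lambda$ be generated by $(t^N,\beta)$, $(u_1,1)$ and $(u_2,1)$. Put into $X$ the vector $(f,0)$ for each generator $f$ of $\ker\psi$. For each triple $(a,b,j)$, also put in
\[
\big((1-s)(t^a-t^b),\,0\big),\qquad\big((1-s)t^a,\,-(1-s)t^b\big),\qquad\text{or}\qquad\big((1-s)t^a,\,-st^b\big),
\]
according as $j=1$, $2$ or $3$. Then $\ker\psi\subseteq S\subseteq R$ and $\psi(S)=E$, so $S=\psi^{-1}(E)$. Apply Lemma~\ref{lem:centre} with $z=(1-s)(t^n-t^v)$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} and~\cite{colcombet} leave $4$ and $5$ as the only possible answers to the question of Ko et al. Our argument does not descend to dimension four. It uses all four central entries of $\mN$, and a class-two subgroup of $\UT(4,\Z)$ has a derived subgroup of rank at most three.

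In Theorem~\ref{thm:main} the generators are part of the input. It would be interesting to find one fixed sub-semigroup of $\UT(5,\Z)$ with undecidable membership. In Theorem~\ref{thm:tri} the group $G$ is fixed and centre-by-metabelian, while the Identity Problem is decidable in metabelian groups~\cite{dongmeta}. We do not know whether the Identity Problem is decidable in $\T(3,\Q(s,t))$ or in $\T(4,\Q(t))$.

\appendix
\section{Omitted proofs}

\subsection{Proof of Lemma~\ref{lem:phases}}\label{app:phases}

Put $c(\nu)=N(0,0,\operatorname{diag}(0,\nu))$, which is central in $\mN$. For an integer $B$ and a prime $p$, to be chosen below, take the generators
\[
g_j=h_j^{-1}e_jh_j\quad(1\le j\le n),\qquad t_i=h_i^{-1}\,c(B^i/p)\,h_{i+1}\quad(1\le i<n),
\]
and the target
\[
A=h_1^{-1}\,N(0,0,Z_0)\,c\Big(\sum_{i<n}B^i/p\Big)\,h_n.
\]
Let $w_1,\dots,w_n$ be strings in the $g_j$. Then $w_1t_1w_2\cdots t_{n-1}w_n=A$ if and only if $\prod_ih_iw_ih_i^{-1}=N(0,0,Z_0)$. Since $h_ig_jh_i^{-1}=e_{ij}$, it remains to show that every string with product $A$ has this shape.

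Let $t_{i_1},\dots,t_{i_l}$ be the generators $t_i$ occurring in such a string, in order. The entry in position $(4,5)$ is additive. It is zero on each $g_j$ and equals $\beta_{i+1}-\beta_i>0$ on $t_i$. So $l\le l_0$ for a computable bound $l_0$ independent of $B$ and $p$. Define the shears
\[
u_r=h_1\,(h_{i_1}^{-1}h_{i_1+1})\cdots(h_{i_{r-1}}^{-1}h_{i_{r-1}+1})\,h_{i_r}^{-1},
\]
and let $b_r$ be the $(4,5)$-entry of $u_r$. The numbers $b_r$ lie in a finite set independent of $B$ and $p$.

Multiply the string by $h_1$ on the left and move all shears to the right. This gives
\[
x\cdot\prod_ru_r\,c(B^{i_r}/p)\,u_r^{-1}=N(0,0,Z_0)\,c\Big(\sum_iB^i/p\Big),
\]
where $x\in\mN$ is a product of conjugates of the $g_j$ by shears in the group generated by the $h_i$. Take $p$ prime to all denominators of the $e_j$, the $h_j$ and $Z_0$. Then $p$ is also prime to the denominators of $x$. Compare the second rows of the central blocks, using \eqref{eq:shear}. We find that $p$ divides the numerators of
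\[
\sum_rB^{i_r}-\sum_iB^i\qquad\text{and}\qquad\sum_rb_rB^{i_r}.
\]
For fixed $B$ these numbers lie in a finite set, so both vanish if $p$ is large.

Choose $B>l_0$. The first equation then says that each $t_i$ occurs exactly once. If $B$ is large enough, the second forces $b_r=0$ for all $r$. This means that $\beta_{i_r}$ equals $\beta_1$ plus the $(4,5)$-entry of $t_{i_1}\cdots t_{i_{r-1}}$, which increases strictly with $r$. Hence $i_r=r$ for all $r$. \qed

\subsection{Proof of Proposition~\ref{prop:dio}}\label{app:dio}

The notation in this proof is independent of Section 3, except for that of chain systems.

\paragraph{Step 1: a normal form.} We first replace the equation by a system
\[
Q_l(x)=\sum_{j=1}^\nu(a_{lj}x_j^2+b_{lj}x_j)+c_l=0\qquad(1\le l\le\kappa)
\]
with integer coefficients. It will be solvable in integers exactly when the equation is. If it is solvable, it will have solutions with $0<x_1<\dots<x_\nu$ and $x_1$ arbitrarily large.

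By introducing new unknowns and using $2zz'=(z+z')^2-z^2-z'^2$, we obtain a system that is linear in unknowns $z_i$ and their squares. Add an unknown $x_1$, and put $x_{2i}=2ix_1+z_i$ and $x_{2i+1}=x_{2i}+x_1$. Then
\[
z_i=x_{2i}-2ix_1,\qquad z_i^2=(2i+1)x_{2i}^2-2i\,x_{2i+1}^2+2i(2i+1)x_1^2.
\]
Substituting these expressions, and keeping the equations $x_{2i+1}=x_{2i}+x_1$, gives the required system.

\paragraph{Step 2: simultaneous multiplications.} A \emph{block} is a vector $z$ whose two entries are affine functions of at most two consecutive variables. Our chain system will be
\[
f=\sum_zw_z\,zz^\top-w_-\,z_-z_-^\top,
\]
with positive rational weights and one distinguished block $z_-$. One of the other blocks is $(u,1)$, where $u$ is an affine function of one variable.

Suppose $f=0$. Any linear form vanishing on $z_-$ then vanishes on all blocks, because a sum of squares is zero. So all blocks lie on one line, which contains $(u,1)$. Hence $f=0$ if and only if every block is a multiple $t_z(u,1)$ and
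\begin{equation}\label{eq:scalar}
\sum_zw_zt_z^2=w_-t_-^2.
\end{equation}

Put $y=1/u$, $d=4\kappa+6$ and $e=d+1$. Let $R$ be a large integer. A block joining $T_i$ and $T_{i+1}$ uses the constant $r=R+i$. Such blocks come in two kinds.

\emph{Ladders.} Let $G\in u\Q[u]$. A ladder of length $\ell$ for $G$ has consecutive variables $X_0,\dots,X_\ell$ and blocks
\[
(X_{i-1},\ X_i-r_iX_{i-1}+\gamma^{(i)})\qquad(1\le i\le\ell),
\]
where $r_i$ is the constant of the position. The numbers $\gamma^{(i)}$ are defined by $G_0=G$, $\gamma^{(i)}=G_{i-1}'(0)$ and $G_i=(r_i+1/u)G_{i-1}-\gamma^{(i)}$. Thus every $G_i$ lies in $u\Q[u]$.

The blocks are multiples of $(u,1)$ exactly when $X_i=(r_i+y)X_{i-1}-\gamma^{(i)}$ for all $i$. Put $p_i(y)=(r_1+y)\cdots(r_i+y)$, and suppose that all $G_i(u)$ are integers. Since $u$ is prime to each $r_iu+1$, the integer solutions are exactly
\begin{equation}\label{eq:ladder}
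X_i=G_i(u)+x\,u^\ell p_i(y),\qquad x\in\Z.
\end{equation}
We have $X_i=X_0p_i(y)+O(1)$, and the $i$-th block has $t=X_{i-1}/u$. So the ladder contributes to \eqref{eq:scalar} the amount
\begin{equation}\label{eq:contrib}
(X_0/u)^2F(y)+O(X_0/u^2+1),\qquad\text{where }F=\sum_{i=1}^{\ell}w_i\,p_{i-1}^2.
\end{equation}

\emph{The descent.} It has consecutive variables $Y_{e+1},Y_e,\dots,Y_2,T'$. We set
\[
Y_1=u=u_0+MT',
\]
where $M$ and its multiple $u_0$ are positive integers chosen below. The blocks are $(Y_1,1)$ and $(Y_{i+1}+rY_i,\ Y_i)$ for $1\le i\le e$. They force $Y_{i+1}=(u-r)Y_i$, so $Y_i$ is a monic polynomial of degree $i$ in $u$. The distinguished block $z_-$ is the one with $i=e$. Thus $t_-=Y_e=u^eU(y)$ for a polynomial $U$ with $U(0)=1$. The other blocks of the descent have weight $1$.

The mixed term of $zz^\top$ is a multiple of $\left(\begin{smallmatrix}0&1\\1&-2r\end{smallmatrix}\right)$ in a ladder, and of $\left(\begin{smallmatrix}2r&1\\1&0\end{smallmatrix}\right)$ in the descent. In both matrices the difference of the diagonal entries is $2r$, which increases with the position. At positions without a block we take either matrix as $P_i$, with $\lambda_i=0$. So $f$ is a chain system.

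\paragraph{Step 3: the layout.} From left to right, the variables form:
\begin{enumerate}[(1)]
\item four \emph{slack} ladders of length $1$, with $G=0$ and a common weight $\omega$;
\item a \emph{guard} ladder of length $e+2$, with $G=u^{e-2\kappa-1}$ and weights $1$;
\item for each $j=1,\dots,\nu$, a ladder of length $e$ with $G=u^e\gamma_j(y)$;
\item a \emph{balancing} ladder of length $e+2$ with $G=u^{e+1}V(y)$;
\item a variable $T_k$ that occurs in no block;
\item the descent, starting with $T_{k+1}=Y_{e+1}$;
\item further variables that occur in no block, bringing the total to $2k$.
\end{enumerate}
Here $\gamma_j$ and $V$ are polynomials of degree less than $d$, with $\gamma_j(0)=0$ and $V\in\Z[y]$. The number $k$ depends only on $\kappa$ and $\nu$.

\paragraph{Step 4: the weights.} Call an element of $\Q[y]/(y^d)$ \emph{admissible} if, for each ladder in (3) and (4), it equals the polynomial $F$ of \eqref{eq:contrib} for some positive rational weights. Put
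\[
F_*=\sum_{i<d}(1+y/R)^{2i}.
\]
After the substitution $y=RY$, the polynomial $p_i^2/R^{2i}$ tends to $(1+Y)^{2i}$ as $R\to\infty$. The polynomials $(1+Y)^{2i}$, $0\le i<d$, form a basis modulo $Y^d$. So we can fix $R$ such that, in each of these ladders, $p_0^2,\dots,p_{d-1}^2$ is a basis in which $F_*$ has positive coordinates. Giving the remaining blocks small weights, we see that the admissible elements contain an open cone around $F_*$.

Put $A_j=\sum_la_{lj}y^{4l}$ and $B_j=\sum_lb_{lj}y^{4l}$. Choose an integer $\Lambda>0$ so large that every $F_*(\Lambda+A_j)$ is admissible. For the $j$-th ladder in (3), choose the weights and $\gamma_j$ so that its polynomial $F_j$ satisfies
\[
F_j\equiv F_*(\Lambda+A_j),\qquad2(\Lambda+A_j)\gamma_j\equiv B_j\pmod{y^d}.
\]
Let $M$ be a common denominator of the coefficients of all the polynomials $G_i$ in these ladders. Since $M$ divides $u$, formula \eqref{eq:ladder} applies to every ladder.

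Next choose $V$ with $V(0)>0$ so that $U^2/V^2$ lies in the open cone above. This is done by approximating the real power series $U/\sqrt{F_*}$ and clearing denominators. Define the polynomial
\[
H(y)=y^{4\kappa+2}F_{\rm guard}(y)+\sum_jF_j\gamma_j^2+u^{2-2e}\Big(1+\sum_{i<e}Y_i^2\Big).
\]
For $w_-$ large, the series
\[
V^{-2}\Big(w_-U^2+F_*\cdot\Big(-\frac{\Lambda}{M}\,y+\sum_lc_ly^{4l+2}\Big)-y^{4\kappa+5}-y^2H\Big)
\]
is admissible. Choose the weights of the balancing ladder so that its polynomial $F_V$ agrees with this series modulo $y^d$. Finally, choose $\omega$ so that $1/\omega$ is a common denominator for all the other terms of \eqref{eq:scalar}. This is possible because each $t_z$ is an integer plus a fixed rational constant.

Suppose now that all blocks are multiples of $(u,1)$, and that the first variables of the ladders are as follows:
\begin{equation}\label{eq:shape}
\begin{gathered}
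s_1u,\dots,s_4u\ \text{ in (1)},\qquad u^{e-2\kappa-1}\ \text{ in (2)},\\
u^e(x_j+\gamma_j)\ \text{ with }x_j=O(u)\ \text{ in (3)},\qquad u^{e+1}V\ \text{ in (4)}.
\end{gathered}
\end{equation}
Divide \eqref{eq:scalar} by $u^{2e-2}$ and use \eqref{eq:contrib}. It becomes
\[
\sum_jF_j\,(x_j^2+2x_j\gamma_j)+H+u^2(V^2F_V-w_-U^2)+\omega y^{2e-2}\sum_is_i^2+O(y^d)=0.
\]
The congruences modulo $y^d$ cause errors $O(u^2y^d)=O(y^{4\kappa+4})$. So \eqref{eq:scalar} takes the form
\begin{equation}\label{eq:final}
F_*(y)\Big(\Lambda\Big(\sum_jx_j^2-\frac uM\Big)+\sum_{l=1}^\kappa y^{4l}Q_l(x)\Big)-y^{4\kappa+3}+O(y^{4\kappa+4})+\omega y^{2e-2}\sum_is_i^2=0.
\end{equation}
The error term does not involve the $s_i$, and no implied constant depends on $u_0$.

\paragraph{Step 5: proof of (i).} Take a solution $0<x_1<\dots<x_\nu$ of the system with $x_1$ large, and put $u=M\sum_jx_j^2$. We may assume $u\ge u_0$. Give the variables in (2), (3), (4) and (6) the values prescribed by \eqref{eq:shape}. Set $T_k=T_{k+1}$, and set the variables in (7) to zero.

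By \eqref{eq:final} and the choice of $\omega$, it remains to write a positive integer of size $O(u^{2e-4\kappa-5})$ as $s_1^2+\dots+s_4^2$. Lagrange's theorem gives such a representation with $0\le s_1\le\dots\le s_4$. The slack variables are then $O(u^{e-2\kappa-3/2})$, so they are smaller than the guard.

For large $u$ all variables are non-negative. They increase along each ladder and decrease along the descent. From the end of one ladder to the start of the next, and from the end of the last ladder to $T_k$, they drop by at most a constant factor. This factor is computable from $R$, $k$ and $V(0)$. It defines $C_0$, which does not depend on $u_0$.

\paragraph{Step 6: proof of (ii).} Given $C$, we choose $u_0$ sufficiently large. Let $T$ be a $C$-unimodal zero of $f$. By Step 2 all blocks are multiples of $(u,1)$, where $u\ge u_0$. Unimodality bounds every variable by $C^kY_{e+1}=O(u^{e+1})$.

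The guard ladder and the balancing ladder have length $e+2$, so \eqref{eq:ladder} forces $x=0$ in both. In the $j$-th ladder of (3), it gives an integer $x_j=O(u)$. Thus \eqref{eq:shape} holds. Unimodality also bounds the slack variables by $C^k$ times the guard, so $s_i=O(u^{e-2\kappa-2})$. Equation \eqref{eq:final} now yields
\[
\Lambda\Big(\sum_jx_j^2-\frac uM\Big)+\sum_{l=1}^\kappa y^{4l}Q_l(x)=O(y^{4\kappa+2}).
\]
The coefficients on the left are integers, and $Q_l(x)=O(u^2)$. For large $u$ the first coefficient is therefore $O(y^2)$, and so it vanishes. Dividing repeatedly by $y^4$, we obtain in turn $Q_1(x)=0,\dots,Q_\kappa(x)=0$. Hence the original equation has an integer solution. \qed

\end{document}
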